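\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Leg}{\mathcal L}
\newcommand{\Pol}{\mathcal A}

\title{Sharp Santal\'o inequalities for geometric convex functions:\\
all exponents, and the polarity transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_\gamma(\varphi)=\int_{\R^n}(1+\varphi)^{-\gamma}$ for a geometric convex function $\varphi$. Artstein-Avidan recently maximized $V_\gamma(\varphi)V_\gamma(\Leg\varphi)$ over even $\varphi$ when $\gamma=n+1$, and when $n=1$ and $\gamma\ge2$. We solve the problem for every $n\ge1$ and every $\gamma>n$, with evenness weakened to a centroid condition. Quadratics are extremal exactly when $n=1$ and $\gamma\ge2$. In all other cases the sharp constant and all extremizers are given by a one-parameter shooting problem, which we show has exactly one solution. We also maximize $\int e^{-\varphi}\int e^{-\Pol\varphi}$, where $\Pol$ is the polarity transform. In every dimension the maximizer is unique up to linear maps and can be normalized to be a fixed point of $\Pol$. This answers a question of Artstein-Avidan and Slomka.
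\end{abstract}

\section{Introduction}

A lower semicontinuous convex function $\varphi:\R^n\to[0,\infty]$ is \emph{geometric} if $\varphi(0)=0$. Such functions have two natural dualities \cite{AM}, the Legendre transform and the polarity transform:
\[
\Leg\varphi(Y)=\sup_X\bigl(\langle X,Y\rangle-\varphi(X)\bigr),\qquad
\Pol\varphi(Y)=\inf\{w>0:\langle X,Y\rangle\le1+w\varphi(X)\ \text{for all }X\}.
\]
Each duality, together with a notion of volume, leads to an analogue of the Blaschke--Santal\'o inequality. For $\Leg$ and the volume $\int e^{-\varphi}$, the extremizers are quadratic \cite{Ball,AKM,FM}. For $\Leg$ and the volumes $\int(1+\varphi)^{-\gamma}$, $\gamma>n$, Bobkov \cite{Bobkov} found an upper bound which is not sharp in general. Artstein-Avidan \cite{AA} obtained the sharp bound for even functions at the exponent $\gamma=n+1$, where the question is equivalent to one about convex bodies in a slab, and also for $n=1$, $\gamma\ge2$.

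Our first result gives the sharp bound and the equality cases in the whole range $\gamma>n$. When $n\ge2$, no finite exponent has a quadratic extremizer. When $n=1$, the quadratic stops being extremal as soon as $\gamma<2$. In these cases there are, up to linear maps, two even extremizers, dual to each other. One has a conical point at the origin and grows linearly. The other vanishes on a ball and has bounded domain. In place of evenness we assume only that one star body attached to $\varphi$ has its centroid at the origin, so the result extends that of \cite{AA} at $\gamma=n+1$ as well.

Our second result concerns $\Pol$ and the volume $\int e^{-\varphi}$. The sharp constant and the extremizers of this problem are recorded as unknown in \cite{AA}. Artstein-Avidan and Slomka \cite{AS} suggested that a maximizer might be a fixed point of $\Pol$. We prove this, prove uniqueness, and identify the fixed point.

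Both results follow from one extremal problem for a pair of concave functions on a half-line. An extremal pair determines a curve in a quadrant, and a gluing argument shows that the curves of different extremal pairs are disjoint. The main work is to prove uniqueness for the Euler--Lagrange system. In \cite{AA} that system is integrated by means of a hyperbolic symmetry which is special to $\gamma=n+1$. We use comparison arguments instead. For $\Leg$ we find two variables in which the system preserves order. For $\Pol$ we apply Sturm comparison with an explicit supersolution. As a result, our constants are integrals of uniquely specified solutions of differential equations, and we do not obtain closed formulas for them.

Section~\ref{sec:statements} contains the statements, and Section~\ref{sec:profile} treats the problem on the half-line. Uniqueness is proved in Section~\ref{sec:legendre} for $\Leg$ and in Section~\ref{sec:polarity} for $\Pol$. Section~\ref{sec:completion} returns to $\R^n$, and Section~\ref{sec:earlier} discusses earlier work. The appendix proves the scalar inequalities used for $\Pol$.

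\section{Precise statements and extremizers}\label{sec:statements}

\subsection{Volumes and centering}

Write $\kappa_n=\vol_n(B_2^n)$, and let $\rho_D$ denote the radial function of a star-shaped set $D$. Put $F_\gamma(u)=(1+u)^{-\gamma}$ for $n<\gamma<\infty$ and $F_\infty(u)=e^{-u}$, and set
\[
V_\gamma(\varphi)=\int_{\R^n}F_\gamma(\varphi(X))\,dX .
\]
Following Ball \cite{Ball}, let $D_\gamma(\varphi)$ be the star-shaped set given by
\[
\rho_{D_\gamma(\varphi)}(\theta)^n=n\int_0^\infty F_\gamma(\varphi(t\theta))\,t^{n-1}dt,\qquad\theta\in S^{n-1}.
\]
Its volume is $V_\gamma(\varphi)$. We call $\varphi$ \emph{$\gamma$-centered} if the centroid of $D_\gamma(\varphi)$ is the origin. This amounts to $n$ scalar conditions, and every even function with $0<V_\gamma(\varphi)<\infty$ satisfies them. Some centering is needed, as one sees from the convex indicator of a ball whose boundary passes close to the origin.

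\subsection{The Legendre transform}

For $a>0$, consider the regular initial value problem
\begin{equation}\label{eq:psi}
(\psi')^{n-1}\psi''=t^{n-1}\left(\frac{1+t\psi'-\psi}{1+\psi}\right)^{\gamma+1},
\qquad\psi(0)=0,\quad\psi'(0)=a .
\end{equation}

\begin{proposition}[The Legendre parameter]\label{prop:a}
Let $n<\gamma<\infty$, and suppose that $n\ge2$ or $\gamma<2$. There is exactly one $a>0$ for which the solution of \eqref{eq:psi} exists on $[0,\infty)$ and satisfies
\begin{equation}\label{eq:psi-cond}
t\psi'-\psi<\psi\quad(t>0),\qquad t\psi'-\psi\to\infty\quad(t\to\infty).
\end{equation}
This solution has bounded derivative.
\end{proposition}

Denote this solution by $\psi_{n,\gamma}$. In the remaining case $n=1$, $\gamma\ge2$, put $\psi_{1,\gamma}(t)=t^2/2$. Set
\[
M_{n,\gamma}=n\int_0^\infty\frac{t^{n-1}\,dt}{(1+\psi_{n,\gamma}(t))^{\gamma}},
\qquad
\psi_{n,\gamma}^*(t)=\sup_{r\ge0}\bigl(tr-\psi_{n,\gamma}(r)\bigr).
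\]

\begin{theorem}[Sharp inequality for all exponents]\label{thm:L}
Let $n\ge1$ and $n<\gamma<\infty$. Let $\varphi$ be a $\gamma$-centered geometric convex function with $V_\gamma(\varphi)$ and $V_\gamma(\Leg\varphi)$ positive and finite. Then
\[
V_\gamma(\varphi)\,V_\gamma(\Leg\varphi)\le\kappa_n^2M_{n,\gamma}^2 .
\]
Equality holds if and only if, after an invertible linear change of variables, one of the following holds:
\begin{enumerate}
\item[(i)] $\varphi(X)=\psi_{n,\gamma}(|X|)$;
\item[(ii)] $\varphi(X)=\psi_{n,\gamma}^*(|X|)$;
\item[(iii)] $n=1$, and $\varphi(X)=\psi_{1,\gamma}(X)$ for $X\ge0$, $\varphi(X)=\psi_{1,\gamma}^*(-X)$ for $X\le0$.
\end{enumerate}
In particular, $|X|^2/2$ is extremal if and only if $n=1$ and $\gamma\ge2$.
\end{theorem}

\subsection{The geometric form}

At $\gamma=n+1$, Theorem~\ref{thm:L} removes the symmetry of the sections from the slab inequality of \cite{AA}. Let $c_n=2^{n/2+1}/(n+1)$.

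\begin{corollary}\label{cor:slab}
Let $K$ be a convex body with the origin in its interior, with horizontal sections $K_t$, and with $\{0\}\times[-1,1]\subset K\subset\R^n\times[-1,1]$. Suppose that the star body with radial function $\bigl(\int_{-1}^1\rho_{K_t}^n\,dt\bigr)^{1/n}$ has its centroid at the origin. Then
\[
\vol_{n+1}(K)\vol_{n+1}(K^\circ)\le(c_n\kappa_nM_{n,n+1})^2 .
\]
The constant and the equality bodies are the same as for centrally symmetric sections.
\end{corollary}

\subsection{The polarity transform}

For $c>0$, let $T_c$ be the solution of
\begin{equation}\label{eq:T}
T''=T'\left(n\,\frac{T-uT'}{1+uT}+T'-1\right),\qquad T(c)=c,\quad T'(c)=-1,
\end{equation}
continued to $u\ge c$ for as long as it is positive. Since constants solve the differential equation, $T_c'<0$. Call $c$ \emph{closing} if $T_c$ is defined on $[c,\infty)$ and tends to $0$.

\begin{proposition}[The polarity parameter]\label{prop:c}
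For every $n\ge1$ there is exactly one closing parameter.
\end{proposition}

Extend the corresponding solution to a decreasing involution $T$ of $(0,\infty)$, and put
\begin{equation}\label{eq:xT}
x(u)=\sqrt{1+c^2}\,\exp\int_c^u\frac{T(t)\,dt}{1+tT(t)} .
\end{equation}
Define
\[
\chi_n(X)=\inf\{u>0:|X|\le x(u)\},\qquad L_n=\int_0^\infty x(u)^ne^{-u}du .
\]

\begin{theorem}[Sharp inequality for polarity]\label{thm:A}
Let $\varphi$ be an $\infty$-centered geometric convex function on $\R^n$ with $V_\infty(\varphi)$ and $V_\infty(\Pol\varphi)$ positive and finite. Then
\[
\int_{\R^n}e^{-\varphi}\int_{\R^n}e^{-\Pol\varphi}\le\kappa_n^2L_n^2,
\]
with equality if and only if $\varphi=\chi_n\circ\Lambda$ for some $\Lambda\in GL(n)$. Moreover, $\Pol\chi_n=\chi_n$. For some $r_n\in(0,1)$, the function $\chi_n$ vanishes on $r_nB_2^n$ and is infinite outside $r_n^{-1}B_2^n$.
\end{theorem}

\section{The profile problem and its contact curves}\label{sec:profile}

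Fix smooth positive weights $h_1,h_2$ on $(0,\infty)$ with $\int_0^\infty(1+u)^nh_i(u)\,du<\infty$. A pair $(x,y)$ of positive continuous functions on $(0,\infty)$ is \emph{admissible} if
\[
x(u)y(v)\le u+v\qquad\text{for all }u,v>0 .
\]
Write $I_i(x)=\int_0^\infty x^nh_i$, and let $M^2$ be the supremum of $I_1(x)I_2(y)$ over admissible pairs. The scaling $(x,y)\mapsto(\lambda x,y/\lambda)$ preserves this product. We fix the scale by calling an admissible pair \emph{extremal} if $I_1(x)=I_2(y)=M$. Our two theorems correspond to the weights
\begin{align}
h_1(u)&=h_2(u)=\gamma(1+u)^{-\gamma-1},\label{eq:wL}\\
h_1(u)&=e^{-u},\qquad h_2(v)=v^{-n-2}e^{-1/v}.\label{eq:wA}
\end{align}

A \emph{trajectory} is a solution $(u,v,x,y)$, with values in $(0,\infty)^4$, of
\begin{equation}\label{eq:system}
\dot u=\frac1{x^nh_1(u)},\qquad\dot v=\frac1{y^nh_2(v)},\qquad
\dot x=\frac{\dot u}y,\qquad\dot y=\frac{\dot v}x,\qquad xy=u+v,
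\end{equation}
along which $u$ and $v$ both increase from $0$ to $\infty$. Solutions which differ by a shift of time are identified. A trajectory defines increasing functions $x(u)$ and $y(v)$. They are concave, because $dx/du=1/y$ and $dy/dv=1/x$ decrease. The projection of a trajectory to the $(u,v)$-plane is its \emph{contact curve}.

\begin{lemma}[Existence and regularity]\label{lem:exist}
The value $M$ is finite, extremal pairs exist, and each of them is defined by a trajectory.
\end{lemma}

\begin{proof}
Put $x^\circ(v)=\inf_{u>0}(u+v)/x(u)$. If $(x,y)$ is admissible, so is the larger pair $(x^{\circ\circ},x^\circ)$, which consists of concave nondecreasing functions. Take a maximizing sequence of such pairs, scaled so that $x(1)=1$. Then $x(u)\le1+u$ and $y(v)\le1+v$, so $M<\infty$. A subsequence converges pointwise to nonnegative concave functions, and the integrals converge by domination. The limits are nonzero and concave, hence positive. Rescaling them gives an extremal pair.

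Let $(x,y)$ be any extremal pair. Maximality forces $y=x^\circ$ and $x=y^\circ$. For fixed $v$, the function $u\mapsto x(u)/(u+v)$ extends continuously to $[0,\infty]$, and its maximum is $1/y(v)$. If $v<v'$, the ratio $(u+v)/(u+v')$ is positive and strictly increasing on $[0,\infty]$. Thus every maximum point for $v$ is at most every maximum point for $v'$. Consequently, outside a countable set of $v$, the maximum point $\sigma(v)$ is unique, and $\sigma$ is nondecreasing.

For $g\in C[0,\infty]$ put $x_\varepsilon=xe^{\varepsilon g}$. Then
\[
-\log x_\varepsilon^\circ(v)=\log\max_{u\in[0,\infty]}\frac{e^{\varepsilon g(u)}x(u)}{u+v}.
\]
This function of $\varepsilon$ is $\|g\|_\infty$-Lipschitz, and its derivative at $0$ is $g(\sigma(v))$ whenever the maximum point is unique. Differentiating $I_1(x_\varepsilon)I_2(x_\varepsilon^\circ)$ at its maximum $\varepsilon=0$ gives
\[
\int_0^\infty g\,x^nh_1=\int_0^\infty(g\circ\sigma)\,y^nh_2 .
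\]
So the monotone map $\sigma$ transports $y^nh_2$ to $x^nh_1$. It therefore agrees, where defined, with the $C^1$ diffeomorphism of $(0,\infty)$ determined by
\begin{equation}\label{eq:mass}
\int_0^{\sigma(v)}x^nh_1=\int_0^vy^nh_2 .
\end{equation}
By continuity, $x(\sigma(v))y(v)=\sigma(v)+v$ for all $v$. Hence $t\mapsto(t+v)/y(v)$ is a supporting line of $x$ at $\sigma(v)$. Its slope depends continuously on the point of contact, so $x$ is $C^1$ and $x'(\sigma(v))=1/y(v)$. Similarly $y'(v)=1/x(\sigma(v))$. Taking the common value in \eqref{eq:mass} as time gives \eqref{eq:system}.
\end{proof}

\begin{lemma}[Disjointness]\label{lem:glue}
Two extremal pairs whose contact curves have a common point are equal.
\end{lemma}

\begin{proof}
Let $(u_0,v_0)$ be a common point for $(x_1,y_1)$ and $(x_2,y_2)$. Put
\[
\ell_i=\int_0^{u_0}x_i^nh_1=\int_0^{v_0}y_i^nh_2\in(0,M),\qquad
\lambda=\frac{x_1(u_0)}{x_2(u_0)}=\frac{y_2(v_0)}{y_1(v_0)},
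\]
with the pairs labelled so that $\ell_1\ge\ell_2$. Let $x$ equal $x_1$ up to $u_0$ and $\lambda x_2$ afterwards. Let $y$ equal $y_1$ up to $v_0$ and $y_2/\lambda$ afterwards. Clearly $x(u)y(v)\le u+v$ when $(u-u_0)(v-v_0)\ge0$. In the remaining case,
\[
x(u)y(v)\le\frac{u+v_0}{y(v_0)}\cdot\frac{u_0+v}{x(u_0)}
=u+v+\frac{(u-u_0)(v-v_0)}{u_0+v_0}\le u+v .
\]
Thus $(x,y)$ is admissible, and
\[
M^2\ge\bigl(\ell_1+\lambda^n(M-\ell_2)\bigr)\bigl(\ell_1+\lambda^{-n}(M-\ell_2)\bigr)
\ge(M+\ell_1-\ell_2)^2\ge M^2 .
\]
Equality in the middle forces $\lambda=1$. The two trajectories then pass through the same point of $(0,\infty)^4$, so they coincide.
\end{proof}

\section{The Legendre transform: an order-preserving system}\label{sec:legendre}

In this section the weights are \eqref{eq:wL}, and we write $h=h_1=h_2$. If $(x,y)$ is extremal, so is $(y,x)$, and the two contact curves are mirror images in the diagonal $u=v$. If they meet the diagonal, Lemma~\ref{lem:glue} gives $x=y$. Then \eqref{eq:mass} shows that $x(u)=y(u)=\sqrt{2u}$, which we call the \emph{quadratic pair}. Otherwise, after interchanging $x$ and $y$ if necessary, $v>u$ along the entire trajectory. We call any trajectory with this property an \emph{upper trajectory}.

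\subsection{Excluding the quadratic}

\begin{lemma}\label{lem:quadratic}
If $n\ge2$, or if $n=1$ and $\gamma<2$, the quadratic pair is not extremal.
\end{lemma}

\begin{proof}
Let $z\in C_c^\infty(0,\infty)$ and $d(t)=(1+t)z(t)$. For small $\varepsilon$, both $u=t-\varepsilon d(t)$ and $v=t+\varepsilon d(t)$ increase with $t$. Along this curve define $x$ and $y$ by $\dot x/x=\dot u/(u+v)$ and $xy=u+v$, where dots denote $t$-derivatives. Then $\dot y/y=\dot v/(u+v)>0$ and $dx/du=1/y$. So $x$ is a concave function of $u$ with tangent lines $r\mapsto(r+v)/y(v)$, and $(x,y)$ is admissible. By the Cauchy--Schwarz inequality,
\begin{align*}
M&\ge\int_0^\infty\sqrt{(u+v)^nh(u)h(v)\dot u\dot v}\,dt\\
&=\int_0^\infty(2t)^{n/2}h(t)\Bigl(1-\frac{\varepsilon^2d^2}{(1+t)^2}\Bigr)^{-(\gamma+1)/2}(1-\varepsilon^2\dot d^{\,2})^{1/2}dt\\
&=\int_0^\infty(2t)^{n/2}h(t)\,dt-2^{n/2-1}\gamma\,\varepsilon^2\mathcal Q(z)+O(\varepsilon^4).
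\end{align*}
Here, after an integration by parts,
\[
\mathcal Q(z)=\int_0^\infty t^{n/2}(1+t)^{1-\gamma}\dot z^2\,dt-\frac n2\int_0^\infty t^{n/2-1}(1+t)^{-\gamma}z^2\,dt .
\]
It suffices to find $z$ with $\mathcal Q(z)<0$. Ignore the support condition for the moment. For $n\ge2$ take $z=1$. For $n=1$ take $z=t^{1/2}(1+t)^{(\gamma-2)/2}$. Since $0<\gamma-1<1$,
\[
\mathcal Q(z)=\frac14\int_0^\infty\frac{(1+(\gamma-1)t)^2}{\sqrt t\,(1+t)^3}\,dt-\frac12\int_0^\infty\frac{\sqrt t\,dt}{(1+t)^2}<\frac\pi4-\frac\pi4=0 .
\]
In both cases $t^{n/2}(1+t)^{1-\gamma}z^2\le t$. Now multiply $z$ by $\omega(j^{-1}\log t)$, where $\omega\in C_c^\infty(\R)$ equals $1$ near $0$. The term containing the squared derivative of the cutoff is $O(1/j)$, so the values of $\mathcal Q$ tend to $\mathcal Q(z)<0$ as $j\to\infty$.
\end{proof}

\subsection{The two ends of an upper trajectory}

Along an upper trajectory set
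\[
s=u+v,\qquad b=1+\frac2s,\qquad\delta=\frac{v-u}s,\qquad
\alpha=\frac{\gamma x^n}{(1+u)^\gamma},\qquad\beta=\frac{\gamma y^n}{(1+v)^\gamma}.
\]
From \eqref{eq:system} we get $\dot\alpha=n(1+u)/s-\gamma$ and $\dot\beta=n(1+v)/s-\gamma$. Thus
\begin{equation}\label{eq:ab}
\dot u=\frac{1+u}\alpha,\qquad\dot v=\frac{1+v}\beta,\qquad
\dot\alpha-\dot\beta=-n\delta,\qquad\dot\alpha+\dot\beta=nb-2\gamma .
\end{equation}
Since $x,y$ are concave and $\gamma>n$, both $\alpha$ and $\beta$ tend to $0$ as $s\to\infty$. As $\alpha-\beta$ strictly decreases, it is positive. We may therefore define
\[
k=\frac{\alpha-\beta}{\alpha+\beta}\in(0,1),\qquad\xi=1-k^2\in(0,1),\qquad\eta=\frac\delta k>0 .
\]
The variables $\xi$ and $\eta$ are the ones in which order will be preserved.

\begin{lemma}\label{lem:ends}
An upper trajectory has the following properties.
\begin{enumerate}
\item[(i)] We have $a:=x(0+)>0$ and $y(0+)=0$. As $s\to0$,
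\[
\xi=4a^{-2n}s^n+o(s^n),\qquad\eta=1+\frac{2n}{n+1}a^{-2n}s^n+o(s^n).
\]
\item[(ii)] As $s\to\infty$, we have $\eta\to\eta_\infty:=2\gamma/n-1$ and $\xi\to1-\eta_\infty^{-2}\in(0,1)$. Moreover, $x$ is bounded.
\end{enumerate}
The substitution
\begin{equation}\label{eq:subst}
y=t,\qquad v=\psi(t),\qquad x=\psi'(t),\qquad u=t\psi'(t)-\psi(t)
\end{equation}
is a bijection between upper trajectories and solutions of \eqref{eq:psi} on $[0,\infty)$, with $a>0$, which satisfy \eqref{eq:psi-cond}. In particular, an upper trajectory is determined by $a$.
\end{lemma}

\begin{proof}
(i) Since $\alpha-\beta$ is positive and decreasing, $x(0+)>y(0+)$. Also $x(0+)y(0+)=0$. Hence $a>0$, $y\sim s/a$, and $\beta/\alpha\sim a^{-2n}s^n$. By \eqref{eq:ab}, $du/ds\sim a^{-2n}s^n$ as well. Therefore
\[
\delta=1-\frac{2u}s=1-\frac2{n+1}a^{-2n}s^n+o(s^n),\qquad k=1-2a^{-2n}s^n+o(s^n),
\]
and both expansions follow.

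(ii) The ratio $\zeta=(1+v)/(1+u)$ exceeds $1$ and increases, because
\[
\frac{d\log\zeta}{d\log(1+v)}=1-\frac\beta\alpha>0 .
\]
So $\delta=b(\zeta-1)/(\zeta+1)$ has a limit $\delta_\infty\in(0,1]$. L'H\^opital's rule and \eqref{eq:ab} give $k\to n\delta_\infty/(2\gamma-n)>0$. The displayed derivative then has a positive limit, so $\zeta\to\infty$ and $\delta_\infty=1$. This gives the limits of $\xi$ and $\eta$. It also gives $v\ge u^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $u$. Since $d\log x=du/(u+v)$, the function $x$ is bounded.

It follows that $y=s/x$ increases from $0$ to $\infty$. Let $\psi$ be the inverse of $v\mapsto y(v)$. Then \eqref{eq:system} gives \eqref{eq:subst}, and
\[
\psi''=\frac{\dot x}{\dot y}=\Bigl(\frac yx\Bigr)^{n-1}\Bigl(\frac{1+u}{1+v}\Bigr)^{\gamma+1}.
\]
This is \eqref{eq:psi}, while \eqref{eq:psi-cond} says that $u<v$ and $u\to\infty$. Conversely, if $\psi$ satisfies \eqref{eq:psi} and \eqref{eq:psi-cond}, the four functions in \eqref{eq:subst} are increasing, and they solve \eqref{eq:system} after a change of time.
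\end{proof}

\subsection{Uniqueness of the upper trajectory}

\begin{proposition}\label{prop:upper}
For every $n\ge1$ and $\gamma>n$ there is at most one upper trajectory. If $n=1$ and $\gamma\ge2$, there is none.
\end{proposition}

\begin{proof}
Put
\[
N=b+(1-\xi)\eta=b+\delta k,\qquad Z=\frac n2(b+\eta)+1-\gamma .
\]
Using $1+u=s(b-\delta)/2$ and $1+v=s(b+\delta)/2$ in \eqref{eq:ab}, we find
\[
(\alpha+\beta)\dot s=\frac{2sN}\xi,\qquad
(\alpha+\beta)(\dot v-\dot u)=\frac{2s(\delta+bk)}\xi,\qquad
(\alpha+\beta)\dot k=-2k(Z-1).
\]
In this proof a prime denotes differentiation with respect to $\log s$. The last display gives $k'=-k\xi(Z-1)/N$ and $\delta'=(\delta+bk)/N-\delta$. Since $b+\eta=N+\xi\eta$, we obtain the closed planar system
\begin{equation}\label{eq:planar}
\xi'=f(s,\xi,\eta):=\frac{2\xi(1-\xi)(Z-1)}N,\qquad
\eta'=g(s,\xi,\eta):=1-\eta+\frac{\xi\eta Z}N .
\end{equation}
For $0<\xi<1$ and $\eta>0$, its off-diagonal derivatives are
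\begin{equation}\label{eq:offdiag}
\partial_\eta f=\frac{\xi(1-\xi)\bigl(nb\xi+2\gamma(1-\xi)\bigr)}{N^2}>0,\qquad
\partial_\xi g=\frac{\eta(b+\eta)Z}{N^2}.
\end{equation}

We claim that $Z>0$ along every upper trajectory. Since $b'=1-b$,
\[
Z'=n+1-\gamma+\Bigl(\frac{n\xi\eta}{2N}-1\Bigr)Z .
\]
Thus the product of $Z$ with a positive integrating factor is monotone. It is positive near both ends, because $Z\to\infty$ as $s\to0$ and $Z\to1$ as $s\to\infty$. This proves the claim.

Suppose that there are two upper trajectories, with parameters $a_1<a_2$. At equal values of $s$, let $\mathbf e=(\xi_1-\xi_2,\eta_1-\eta_2)$. Integrate the derivatives of $f$ and $g$ along the segments from $(\xi_2,\eta_2)$ to $(\xi_2,\eta_1)$ to $(\xi_1,\eta_1)$. This gives $\mathbf e'=H(s)\mathbf e$ with a continuous matrix $H$. Both off-diagonal entries of $H$ are positive, by \eqref{eq:offdiag}, the claim, and the fact that $Z$ does not depend on $\xi$.

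By Lemma~\ref{lem:ends}(i), both coordinates of $\mathbf e$ are positive for small $s$, and they remain positive. Indeed, they cannot vanish together, by linearity. If one vanished first, its derivative there would be positive, which is impossible.

By Lemma~\ref{lem:ends}(ii), $\mathbf e\to0$ as $s\to\infty$, and $H(s)$ tends to the Jacobian $H_\infty$ of $(f,g)$ at the common limit point, with $b=1$. At that point $Z=1$, so $\partial_\xi f=0$ and both derivatives in \eqref{eq:offdiag} are positive. Hence $\det H_\infty<0$, and the larger eigenvalue $\mu$ of $H_\infty$ is positive. It has a left eigenvector $\mathbf p$ with positive coordinates. Since $\mathbf e$ lies in the positive quadrant,
\[
(\mathbf p\cdot\mathbf e)'\ge\frac\mu2\,\mathbf p\cdot\mathbf e>0
\]
for all large $s$. This contradicts $\mathbf e\to0$.

Finally let $n=1$ and $\gamma\ge2$. Wherever $\eta=2$ we have $Z\le b/2$, and so $\eta'\le-1+\xi b/N<0$. As $\eta$ starts at $1$, it stays below $2$. This is incompatible with $\eta_\infty=2\gamma-1\ge3$.
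\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:a}]
By Lemmas~\ref{lem:exist} and~\ref{lem:quadratic} there is a nonquadratic extremal pair, and hence an upper trajectory. It is unique by Proposition~\ref{prop:upper}. Lemma~\ref{lem:ends} translates this into the assertion.
\end{proof}

We have also classified the extremal pairs for \eqref{eq:wL}. For every $n\ge1$ and $\gamma>n$ they are $(x,y)$ and $(y,x)$, where $y$ is the inverse function of $\psi_{n,\gamma}$ and $x=y^\circ$. Note that $\{t\ge0:\psi_{n,\gamma}^*(t)\le u\}=[0,x(u)]$, and that $M=I_2(y)=M_{n,\gamma}$.

\section{The polarity transform: shooting from the diagonal}\label{sec:polarity}

\subsection{Extremal pairs are self-polar}

Now take the weights \eqref{eq:wA}, and put $r(v)=v\,y(1/v)$. Admissibility becomes $x(u)r(v)\le1+uv$, and $I_2(y)=\int_0^\infty r^ne^{-v}dv$. So the problem is symmetric in $x$ and $r$. In the new variable, the contact curve of an extremal pair is the graph of a decreasing bijection $T$ of $(0,\infty)$, and interchanging $x$ and $r$ replaces $T$ by $T^{-1}$. Both graphs contain $(c,c)$, where $c$ is the fixed point of $T$. Lemma~\ref{lem:glue} therefore gives
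\[
r=x,\qquad T=T^{-1}.
\]
The system \eqref{eq:system} now reads
\begin{equation}\label{eq:selfpolar}
x(u)\,x(T)=1+uT,\qquad\frac{x'(u)}{x(u)}=\frac T{1+uT},\qquad
-T'\,x(T)^ne^{-T}=x(u)^ne^{-u},
\end{equation}
where $T=T(u)$. The last identity gives $T'(c)=-1$, and its logarithmic derivative is \eqref{eq:T}. Hence $c$ is closing and $x$ is given by \eqref{eq:xT}. In particular, a closing parameter exists.

Conversely, let $c$ be any closing parameter. Extend $T_c$ to an involution $T$ and define $x$ by \eqref{eq:xT}. Then \eqref{eq:selfpolar} holds. Indeed, its first and third identities hold at $u=c$, their logarithmic derivatives hold on $[c,\infty)$, and both are invariant under $u\mapsto T(u)$.

\subsection{Location and decay of closing solutions}

For $u,v>0$ write
\[
S=1+uv,\qquad P=1-\frac{nv}S,\qquad Q=1-\frac{nu}S .
\]
Let $\Omega\subset(0,\infty)^2$ be the open set defined by
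\[
(\sqrt u+\sqrt v)^2>\tfrac{11}4\quad\text{if }n=1,\qquad\qquad u+v>2\quad\text{if }n\ge2 .
\]

\begin{lemma}\label{lem:location}
If $c$ is closing, the graph of $T_c$ lies in $\Omega$, and $T_c(u)=O(e^{-u})$ as $u\to\infty$. Moreover, $x(\infty)<\infty$ and $x(0+)x(\infty)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:selfpolar}, $x$ is increasing, $x(u)/u$ is decreasing, and $(\log x)'=1/(u+1/T)$ is decreasing. Let $v=T(u)$. Integrate the third identity in \eqref{eq:selfpolar}, and bound $\log x$ by its tangent line at $u$. This gives
\[
x(v)^ne^{-v}<\int_v^\infty x(t)^ne^{-t}dt=\int_0^ux(t)^ne^{-t}dt\le x(u)^ne^{-u}\int_0^ue^{Pt}dt .
\]
Multiplying by the same inequality with $u$ and $v$ interchanged, we get
\[
\int_0^ue^{Pt}dt\int_0^ve^{Qt}dt>1 .
\]
By Lemma~\ref{lem:boundary}, this fails on the boundary of $\Omega$ in $(0,\infty)^2$. The graph is connected and lies in $\Omega$ for large $u$, so all of it lies in $\Omega$.

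We also have $\int_0^{T(u)}x^ne^{-t}dt=\int_u^\infty x^ne^{-t}dt$. Since $x(t)/t$ decreases, this gives $T(u)^{n+1}=O(u^ne^{-u})$. Thus $T$ is integrable at infinity and $uT(u)\to0$. By \eqref{eq:selfpolar}, $x(\infty)<\infty$ and $x(0+)x(\infty)=1$. Now $x$ lies between two positive constants, and the same integral identity gives $T(u)=O(e^{-u})$.
\end{proof}

\subsection{Monotonicity in the shooting parameter}

Write $T=T_c$ and $m=-T'>0$, and evaluate $S,P,Q$ at $v=T(u)$. Put
\begin{equation}\label{eq:EG}
E=\frac{v+um}S,\qquad\Theta=\frac{1+m-nE}2=\frac{P+Qm}2,\qquad G=\Theta^2+\frac n2E^2 .
\end{equation}
Equation \eqref{eq:T} says that $(\log m)'=-2\Theta$. Since $0<E\le c+um$ and $\int_c^um=c-T<c$, the function $\log m$ is bounded on bounded intervals. So the solution can end at a finite $u$ only by reaching $T=0$. Also, $(\log m)'\ge-1-m$ integrates to
\begin{equation}\label{eq:m}
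m(u)\ge e^{T(u)-u}\ge e^{-u}.
\end{equation}

\begin{lemma}\label{lem:sturm}
Let $\Delta=1$ if $n=1$, and $\Delta(u)=u+T_c(u)$ if $n\ge2$. If $T_c$ is defined on $[c,R]$ and its graph over this interval lies in $\Omega$, then
\[
\partial_cT_c(u)\ge2e^{-u/2}\,\frac{\Delta(u)}{\Delta(c)},\qquad c\le u\le R .
\]
\end{lemma}

\begin{proof}
Let $w=\partial_cT_c$. Differentiating the equation and the initial conditions in \eqref{eq:T} with respect to $c$ gives
\[
\Bigl(\frac{w'}m\Bigr)'+Qw'+\frac{n(1-u^2m)}{S^2}\,w=0,\qquad w(c)=2,\quad w'(c)=-2\Theta(c).
\]
Put $w=\sqrt m\,z$, so that $w'=\sqrt m\,(z'-\Theta z)$. Then $z(c)=2$, $z'(c)=0$, and
\[
z''+Qmz'+\Bigl(\frac{nm(1-u^2m)}{S^2}-\Theta^2-\Theta'-Qm\Theta\Bigr)z=0 .
\]
Along the solution, $P'=n(m+T^2)/S^2$ and $Q'=-n(1+u^2m)/S^2$. It follows that
\[
\Theta'+Qm\Theta=\frac{P'+Q'm}2=\frac{n(T^2-u^2m^2)}{2S^2},
\]
and the equation becomes
\[
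\mathcal Dz:=z''+Qmz'+\Bigl(\frac{nm}S-G\Bigr)z=0 .
\]
Using $T''=m(P+Qm)$ and $P+Q=2-n(u+T)/S$, we compute
\[
\mathcal D1=\frac{nm}S-G,\qquad\mathcal D(u+T)=2m-(u+T)G .
\]
By Lemma~\ref{lem:G}, $\mathcal D\Delta\le0$ on $[c,R]$. Moreover, $\Delta'(c)=0$. The Wronskian $W=z'\Delta-z\Delta'$ vanishes at $c$ and satisfies
\[
W'+QmW=-z\,\mathcal D\Delta\ge0
\]
for as long as $z>0$. Hence $z/\Delta$ is nondecreasing there. So $z$ never vanishes, and $z\ge2\Delta/\Delta(c)$. Combine this with \eqref{eq:m}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:c}]
Existence was shown above. Suppose that $c_1<c_2$ are both closing, and fix $R\ge2c_2$. Let $C$ be the set of $c\in[c_1,c_2]$ for which $T_c$ is defined on $[c,R]$ with graph in $\Omega$. It is relatively open, and it contains $c_1$ by Lemma~\ref{lem:location}.

Suppose that $[c_1,\bar c)\subset C$, where $c_1<\bar c\le c_2$. By Lemma~\ref{lem:sturm}, $T_c\ge T_{c_1}$ on $[c,R]$ for all $c\in[c_1,\bar c)$. By continuous dependence, $T_{\bar c}\ge T_{c_1}$ wherever $T_{\bar c}$ is defined in $[\bar c,R]$. Thus $T_{\bar c}$ stays away from $0$, and so it is defined on all of $[\bar c,R]$. Its graph lies above that of $T_{c_1}$, hence in $\Omega$. Therefore $\bar c\in C$, and $C=[c_1,c_2]$.

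For every $c\in C$ we have $\Delta(R)\ge\Delta(c)$, since $R\ge2c$. Integrating the bound of Lemma~\ref{lem:sturm} over $c$ gives
\[
T_{c_2}(R)\ge2(c_2-c_1)e^{-R/2}.
\]
For large $R$ this contradicts $T_{c_2}(R)=O(e^{-R})$.
\end{proof}

Consequently the weights \eqref{eq:wA} have exactly one extremal pair. It is given by \eqref{eq:xT} and $y(v)=v\,x(1/v)$, and $M=L_n$.

\section{Completion of the proofs and equality cases}\label{sec:completion}

We use Lutwak's form of the Blaschke--Santal\'o inequality \cite{Lutwak}; see also \cite{Lehec,FGSZ}. If $D\subset\R^n$ has a positive continuous radial function and its centroid is the origin, then
\begin{equation}\label{eq:lutwak}
\vol_n(D)\vol_n(D^\circ)\le\kappa_n^2,
\end{equation}
with equality if and only if $D$ is an ellipsoid centered at the origin.

\begin{proof}[Proof of Theorems~\ref{thm:L} and~\ref{thm:A}]
For Theorem~\ref{thm:L}, take the weights \eqref{eq:wL} and put $D=D_\gamma(\varphi)$, $D'=D_\gamma(\Leg\varphi)$. For Theorem~\ref{thm:A}, take the weights \eqref{eq:wA} and put $D=D_\infty(\varphi)$, $D'=D_\infty(\Pol\varphi)$. In both cases, let $x_\theta(u)$ and $y_\theta(v)$ be the radial functions of $\{\varphi\le u\}$ and $\{\Leg\varphi\le v\}$ in the direction $\theta$. The definitions of the two transforms give the known identity (see \cite{AS})
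\begin{equation}\label{eq:levels}
\{\Pol\varphi\le v\}=v\,\{\Leg\varphi\le1/v\},\qquad v>0 .
\end{equation}
By Fubini's theorem, in both cases
\[
\rho_D(\theta)^n=I_1(x_\theta),\qquad\rho_{D'}(\theta)^n=I_2(y_\theta).
\]

The set $\{\varphi\le u\}$ lies between the dilates of $\{\varphi\le1\}$ by $\min(u,1)$ and $\max(u,1)$, and the same is true for $\Leg\varphi$. The volume assumptions therefore make $\{\varphi\le1\}$ and $\{\Leg\varphi\le1\}$ convex bodies. Since $\{\varphi\le1\}^\circ\subset\{\Leg\varphi\le1\}$, both contain the origin in their interiors. So $x_\theta$ and $y_\theta$ are positive and concave, depend continuously on $\theta$, and grow at most linearly, uniformly in $\theta$. In particular, $\rho_D$ and $\rho_{D'}$ are positive and continuous.

If $\langle\theta,\theta'\rangle>0$, the inequality $\langle X,Y\rangle\le\varphi(X)+\Leg\varphi(Y)$ shows that the pair $(\langle\theta,\theta'\rangle x_\theta,\,y_{\theta'})$ is admissible. Hence $\langle\theta,\theta'\rangle\rho_D(\theta)\rho_{D'}(\theta')\le M^{2/n}$, which means that $D'\subset M^{2/n}D^\circ$. By \eqref{eq:lutwak},
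\[
\vol_n(D)\vol_n(D')\le\kappa_n^2M^2 .
\]
This proves both inequalities.

Suppose that equality holds. Then $D$ is a centered ellipsoid and $D'=M^{2/n}D^\circ$. Replacing $\varphi$ by $\varphi\circ\Lambda$ replaces $(D,D')$ by $(\Lambda^{-1}D,\Lambda^{\mathsf T}D')$, so we may assume that $D=D'=M^{1/n}B_2^n$. Then $(x_\theta,y_\theta)$ is an extremal pair for every $\theta$. There are at most two such pairs, and they depend continuously on $\theta$. When $n\ge2$, the pair is therefore independent of $\theta$. When $n=1$, one pair is chosen for each half-line. The classifications in Sections~\ref{sec:legendre} and~\ref{sec:polarity} now give exactly the listed functions.

Conversely, let $\varphi$ be one of the listed functions. It is radial, or else $n=1$. In either case the supremum defining $\Leg\varphi(t\theta)$, $t\ge0$, may be restricted to the ray through $\theta$, so $y_\theta=x_\theta^\circ$. Thus every $(x_\theta,y_\theta)$ is extremal and $D=D'=M^{1/n}B_2^n$. So $\varphi$ is centered and attains equality.

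Finally, $\Pol\chi_n=\chi_n$ follows from $y(v)=v\,x(1/v)$ and \eqref{eq:levels}. The last assertion of Theorem~\ref{thm:A} follows from Lemma~\ref{lem:location}, with $r_n=x(0+)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slab}]
By \cite[Section~8]{AA}, $K$ is the closure of the image of the epigraph of a geometric convex function $\varphi$ under $(X,u)\mapsto(\sqrt2X,u-1)/(1+u)$, and
\[
\vol_{n+1}(K)=c_nV_{n+1}(\varphi),\qquad\vol_{n+1}(K^\circ)=c_nV_{n+1}(\Leg\varphi).
\]
The proofs of these facts make no use of symmetry. At height $t=(u-1)/(u+1)$ we have $K_t=\frac{\sqrt2}{1+u}\{\varphi\le u\}$, whence $\int_{-1}^1\rho_{K_t}^n\,dt=c_n\rho_{D_{n+1}(\varphi)}^n$. Thus $\varphi$ is $(n+1)$-centered and Theorem~\ref{thm:L} applies. All its extremizers at $\gamma=n+1$ are even, so they correspond to bodies with centrally symmetric sections.
\end{proof}

\section{Comparison with earlier work}\label{sec:earlier}

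\subsection{Power weights}

For even $\varphi$ and $\gamma>n$, Bobkov \cite[Theorem~7.1]{Bobkov} proved that
\[
V_\gamma(\varphi)V_\gamma(\Leg\varphi)\le\Bigl(\int_{\R^n}(1+|X|^2)^{-\gamma/2}dX\Bigr)^2 .
\]
Theorem~\ref{thm:L} supplies the optimal right-hand side for all these exponents. For even functions, the case $\gamma=n+1$ is the main theorem of \cite{AA}, where the constant is also expressed as the maximum of an explicit integral. The case $n=1$, $\gamma\ge2$ is, after multiplying $\varphi$ by a constant, the interpolation theorem of that paper. Lemma~\ref{lem:quadratic} shows that its range of exponents is the largest one in which quadratics are extremal.

Rotem's sharp inequality for power weights \cite{Rotem14} involves a different duality. His recent inequalities \cite{Rotem26} concern log-concave reference measures and the constraint $f(X)g(Y)\le(1-\langle X,Y\rangle)_+^p$ with $p>0$, which is again a different problem.

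\subsection{The polarity transform}

For even $\varphi$, Artstein-Avidan and Slomka \cite{AS} bounded $\int e^{-\varphi}\int e^{-\Pol\varphi}$ by $(n!\,\kappa_n)^2(1+C/n)$. They noted that symmetrization reduces the search for maximizers to radial functions. Li \cite{Li} proved that maximizers exist, and Gilboa, Segal and Slomka \cite{GSS} studied a rescaled transform. The transform $\Pol$ has many radial fixed points \cite{Rotem12}, so self-polarity alone does not identify the maximizer. Proposition~\ref{prop:c} does. We have not treated $V_\gamma(\varphi)V_\gamma(\Pol\varphi)$ for finite $\gamma\ne n+1$.

\subsection{Sources of the method}

Passing from an inequality on rays to an inclusion between the bodies $D_\gamma$ is Ball's argument \cite{Ball}. Fradelizi and Meyer \cite{FM} centered such a body in order to handle functions which are not even. This centering is in general different from prescribing the barycenter of $F_\gamma(\varphi)$, and we make no claim under the latter condition.

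The use of sublevel radii, the role of monotone transport, and the path integral in Lemma~\ref{lem:quadratic} come from \cite{AA}. The first variation in Lemma~\ref{lem:exist} is standard in optimal transport. Lemma~\ref{lem:glue} adapts the classical argument that minimizing geodesics do not cross. Preservation of order for systems with positive off-diagonal derivatives is the M\"uller--Kamke principle \cite{Smith}. The ingredients specific to this paper are the system \eqref{eq:planar}, the positivity of $Z$, and the estimates in Lemmas~\ref{lem:location} and~\ref{lem:sturm}.

\appendix
\section{Scalar inequalities for the polarity problem}

We keep the notation $S,P,Q,\Omega$ of Section~\ref{sec:polarity}. The quantities $E$ and $G$ are defined by \eqref{eq:EG}, now for arbitrary $u,v,m>0$. Write $\sigma=u+v$.

\begin{lemma}\label{lem:boundary}
On the boundary of $\Omega$ in $(0,\infty)^2$,
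\[
\Pi:=\int_0^ue^{Pt}dt\int_0^ve^{Qt}dt\le1 .
\]
\end{lemma}

\begin{proof}
Comparison of power series gives $\sinh(t)/t\le e^{t^2/6}$. Hence
\begin{equation}\label{eq:exp}
\log\int_0^ue^{pt}dt\le\log u+\frac{pu}2+\frac{(pu)^2}{24}\qquad(p\in\R).
\end{equation}

Let $n=1$ and $q=\sqrt{uv}$, so that $\sigma=\frac{11}4-2q$ and $0<q\le\frac{11}{16}$. Since $P,Q\le1$, \eqref{eq:exp} gives
\[
\log\Pi\le2\log q+\frac\sigma2+\frac{\sigma^2-2q^2}{24}.
\]
The derivative of the right side in $q$ is $2/q-1-(\sigma+q)/6\ge\frac{32}{11}-1-\frac{11}{24}>0$. Its value at $q=\frac{11}{16}$ is $-2\log\frac{16}{11}+\frac{11}{16}+\frac{121}{3072}$. This is negative, because $2\log\frac{16}{11}>\frac{20}{27}>0.74$ and $\frac{11}{16}+\frac{121}{3072}<0.73$.

Let $n\ge2$. Since $\Pi$ decreases with $n$, we may take $n=2$. Write $u=1+d$, $v=1-d$ and $\varepsilon=d^2/(2-d^2)\in[0,1)$. Then
\[
uP=\varepsilon+d,\qquad vQ=\varepsilon-d,\qquad uv=\frac{1-\varepsilon}{1+\varepsilon}\le e^{-2\varepsilon},\qquad d^2\le2\varepsilon .
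\]
By \eqref{eq:exp}, $\log\Pi\le-2\varepsilon+\varepsilon+(d^2+\varepsilon^2)/12\le-3\varepsilon/4\le0$.
\end{proof}

\begin{lemma}\label{lem:G}
Let $(u,v)\in\Omega$ and $m>0$. Then $G\ge m/S$ if $n=1$, and $G\ge2m/\sigma$ if $n\ge2$.
\end{lemma}

\begin{proof}
For $n=1$, the arithmetic--geometric mean and Cauchy--Schwarz inequalities give
\[
G=\frac{(1+m)^2-2(1+m)E+3E^2}4\ge\frac{\sqrt3-1}2(1+m)E
\ge\frac{\sqrt3-1}2(\sqrt u+\sqrt v)^2\,\frac mS .
\]
This suffices, since $11(\sqrt3-1)>8$.

Let $n\ge2$. By Cauchy--Schwarz, $4m\le(1+m)^2=(2\Theta+nE)^2\le(4+2n)G$. This settles the case $\sigma\ge n+2$. Suppose now that $2<\sigma<n+2$. Introduce the plane vectors
\[
\mathbf a=(S-nv,\sqrt{2n}\,v),\qquad\mathbf b=(S-nu,\sqrt{2n}\,u).
\]
Then $4S^2G=|\mathbf a+m\mathbf b|^2$, and
\[
\langle\mathbf a,\mathbf b\rangle=S^2-nS\sigma+n(n+2)uv,\qquad
\det(\mathbf a,\mathbf b)^2=2nS^2(\sigma^2-4uv).
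\]
It suffices to show that the quadratic polynomial $|\mathbf a+m\mathbf b|^2-8S^2m/\sigma$ in $m$ has nonpositive discriminant. Put $\vartheta=4uv/\sigma^2\in(0,1]$. Using $S^2\ge4uv$, we obtain
\begin{align*}
\frac{|\mathbf a|^2|\mathbf b|^2-\bigl(\langle\mathbf a,\mathbf b\rangle-4S^2/\sigma\bigr)^2}{2S^2}
&=n(\sigma^2-4)+\frac{4nuv(n+2-2\sigma)}\sigma+\frac{4S^2(\sigma-2)}{\sigma^2}\\
&\ge n(\sigma^2-4)+\vartheta\bigl(n\sigma(n+2-2\sigma)+4(\sigma-2)\bigr)\\
&=(1-\vartheta)\,n(\sigma^2-4)+\vartheta\,(n\sigma-4)(n+2-\sigma).
\end{align*}
Both terms in the last line are nonnegative.
\end{proof}

\end{document}
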